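\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\sloppy

\title{From regular expressions to deterministic finite automata:
a short proof with a matching lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the worst-case number of states in a deterministic
finite automaton (DFA) for a regular expression of alphabetic width $n$ is
$2^{\frac{n}{2}+(\frac{\log_2 e}{2\sqrt{2}}+o(1))\sqrt{n\ln n}}$,
and that two symbols are enough to reach this bound.
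The upper bound is due to Martynova and Okhotin (2025), who also gave
the lower bound $2^{\frac{n}{2}+(\sqrt{2}+o(1))\sqrt{n/\ln n}}$.
Both halves of their theorem receive short proofs, which need neither
the Chrobak normal form nor any results on gaps between primes.
The simpler witness language also gives the stronger lower bound,
and this solves the problem they left open.
The results apply equally to the determinization of nondeterministic
automata (NFA) in which every state is entered by only one symbol.
\end{abstract}

\section{Introduction}

How large can the minimal DFA for a regular expression of size $n$ be?
Here the \emph{size} of an expression is its alphabetic width:
only occurrences of input symbols are counted.
In this form, the question is the first open problem
of Ellul, Krawetz, Shallit and Wang~\cite{Ellul}.

For a long time, the best upper bound was Glushkov's~\cite{Glushkov} $2^n+1$,
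while the best lower bounds were $2^{\frac{n}{2}}$ by Leung~\cite{Leung}
and then $\frac{5}{4}2^{\frac{n}{2}}$ by Ellul et al.~\cite{Ellul}.
Martynova and Okhotin~\cite{MO} showed that the answer lies between
\begin{equation*}
	2^{\frac{n}{2}+(\sqrt{2}+o(1))\sqrt{\frac{n}{\ln n}}}
	\quad\text{and}\quad
	2^{\frac{n}{2}+(C+o(1))\sqrt{n\ln n}},
	\qquad\text{where } C=\frac{\log_2 e}{2\sqrt{2}},
\end{equation*}
and asked which power of the logarithm is the right one.
This paper gives a simpler proof of their theorem,
which also shows that their upper bound is tight, including the constant $C$.

For the upper bound, their two ways of counting reachable subsets are kept.
What changes is the justification.
The analysis of Chrobak's construction~\cite{Chrobak} is replaced with
one paragraph about a maximal family of disjoint cycles,
and the two counts are combined by taking their geometric mean.

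For the lower bound, the idea of using cycles of coprime lengths,
controlled independently through the Chinese remainder theorem,
is also taken from their paper. The witness is different:
it is chosen so that each symbol $b$ just writes a fixed block of bits
on several circular tapes.
Then the required configurations are reached by writing from left to right,
with no auxiliary NFA, no special first cycle and no case analysis.
One cycle is given a square length, which makes the prime gap theorem
of Baker, Harman and Pintz~\cite{BHP} unnecessary.
The improvement in the bound comes from using a block of logarithmic length.

Several other ingredients have earlier sources.
Automata in which every state is entered by one symbol are also known
as \emph{homogeneous}, and the subset construction for them
was studied by Champarnaud~\cite{Champarnaud}.
Baburin and Cotterell~\cite{BC} bounded the number of subsets in a general NFA
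by combining the ranges of some symbols with the monoid generated by the others,
which is akin to the second count.
Inserting cycles into long walks is the usual tool for unary automata~\cite{Chrobak},
and for bounds on the powers of a binary relation, see Markowsky~\cite{Markowsky}.
Making a DFA store a set of residues, one for each occurrence of $b$,
goes back to Meyer and Fischer~\cite{MF}.

Section~\ref{s:model} recalls the transformation of an expression
to an NFA of the special form.
The upper bound is proved in Section~\ref{s:upper},
and the lower bound in Section~\ref{s:lower}.

\section{Regular expressions and finite automata}

\begin{definition}
Regular expressions over an alphabet $\Sigma$ are built from $\emptyset$
and the symbols of $\Sigma$ using concatenation $\alpha\beta$,
union $\alpha \mid \beta$ and star $\alpha^*$.
The language of $\alpha$ is denoted by $L(\alpha)$.
The \emph{size} of $\alpha$ is the number of places in it
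occupied by symbols of $\Sigma$.
\end{definition}

A power $\alpha^j$ abbreviates a concatenation of $j$ copies of $\alpha$,
all of which count towards the size.

\begin{definition}
An NFA $A=(\Sigma,Q,Q_0,\delta,F)$ has a finite set of states $Q$,
initial states $Q_0 \subseteq Q$, accepting states $F \subseteq Q$
and transitions $\delta \colon Q\times\Sigma\to 2^Q$.
It accepts the strings that label walks from $Q_0$ to $F$.
It is a DFA if $Q_0$ and all sets $\delta(q,a)$ are singletons.
\end{definition}

For $S \subseteq Q$, let $\delta(S,w)$ be the set of endpoints
of walks from $S$ labelled with $w$.
The sets $\delta(Q_0,w)$, for $w\in\Sigma^*$, are the \emph{reachable subsets}.
By the subset construction, they are the states of a DFA equivalent to $A$.

\section{An intermediate model}\label{s:model}

\begin{definition}[\cite{MO}]
An NFA \emph{remembers the last symbol} if $Q$ is a disjoint union
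of sets $Q_a$, for $a\in\Sigma$, such that every transition by $a$ ends in $Q_a$.
\end{definition}

The position automaton of Glushkov~\cite{Glushkov}
and of McNaughton and Yamada~\cite{MY} has this property.
For completeness, it is derived below
by the standard expansion of arcs, in the manner of Ott and Feinstein~\cite{OF}.

\begin{lemma}\label{l:position}
The language of a regular expression $\alpha$ of size $n$
is recognized by an $(n+1)$-state NFA that has one initial state
and remembers the last symbol.
\end{lemma}
\begin{proof}
Start with two vertices $s$, $f$ and an arc from $s$ to $f$ labelled $\alpha$.
Repeatedly replace an arc labelled with a union by two parallel arcs,
and an arc labelled with a concatenation by two consecutive arcs
through a new vertex.
Replace an arc labelled $\beta^*$ by two consecutive $\epsilon$-arcs
through a new vertex that has a loop labelled $\beta$,
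and delete arcs labelled $\emptyset$.
These steps preserve the language read from $s$ to $f$.
In the end, $n$ arcs are labelled with symbols, and the rest with $\epsilon$.

The states of the NFA are these $n$ arcs and an initial state,
which is regarded as an arc ending at $s$.
Let $\delta(q,a)$ consist of all arcs labelled $a$ whose beginning is reachable
from the end of $q$ by zero or more $\epsilon$-arcs,
and let $q$ be accepting if $f$ is so reachable.
This NFA recognizes $L(\alpha)$.
The set $Q_a$ consists of the arcs labelled $a$,
with the initial state added to any one of these sets.
\end{proof}

\section{Upper bound}\label{s:upper}

The first step is to count the subsets met while a single symbol is being repeated.
Let $g(m)$ be the largest least common multiple
of positive integers with sum at most $m$.
This function is nondecreasing, and Landau's theorem~\cite{Landau}
states that $\ln g(m) \sim \sqrt{m\ln m}$.

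\begin{lemma}\label{l:unary}
In a directed graph with $m \ge 1$ vertices, with loops allowed,
let $S_t$ be the set of endpoints of walks of length $t$
that begin in a given set $S_0$.
Then there are at most $m+(m+1)g(m)$ distinct sets among $S_0,S_1,S_2,\ldots$
\end{lemma}
\begin{proof}
Take a maximal family of vertex-disjoint simple cycles,
and let $\ell$ be the least common multiple of their lengths
($\ell=1$ if there are none). Then $\ell\le g(m)$.
A walk of length at least $m$ contains a cycle,
and so, by maximality, it meets a cycle of the family.
Going around the latter several times lengthens the walk by exactly $\ell$.
Hence,
\begin{equation*}
	S_m \subseteq S_{m+\ell} \subseteq \ldots \subseteq S_{m+(m+1)\ell}.
\end{equation*}
These $m+1$ inclusions cannot all be strict.
Since $S_t$ determines $S_{t+1}$, no new sets appear after a repetition,
and therefore every set in the sequence occurs for some $t<m+(m+1)\ell$.
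\end{proof}

The next lemma contains both counts of Martynova and Okhotin,
up to a polynomial factor that does not affect the result.

\begin{lemma}\label{l:counts}
Let an $n$-state NFA remember the last symbol, and let $m=\max_a|Q_a|$.
Then the number $N$ of its reachable subsets satisfies
\begin{equation*}
	N \le 4(n+1)\cdot\min\big(2^m,\; 2^{n-m}g(m)\big).
\end{equation*}
\end{lemma}
\begin{proof}
Every reachable subset other than $Q_0$ is contained in one of
at most $n$ nonempty sets $Q_a$. Thus $N\le 1+n2^m$.

Now fix $a$ with $|Q_a|=m$, and write any string as $wa^t$,
where $t \ge 0$ and $w$ does not end with $a$.
The set $S=\delta(Q_0,w)$ is either $Q_0$ or a subset of $Q\setminus Q_a$,
so it has at most $2^{n-m}+1$ possible values.
For each $S$, apply Lemma~\ref{l:unary} to the graph of transitions by $a$
within $Q_a$, with $S_0=\delta(S,a)$.
Counting $S$ itself, there are at most $(m+1)(g(m)+1)$ sets $\delta(S,a^t)$.
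Thus $N\le(2^{n-m}+1)(m+1)(g(m)+1)\le 4(n+1)2^{n-m}g(m)$.
\end{proof}

\begin{theorem}[Martynova and Okhotin~\cite{MO}]\label{t:upper}
Over any alphabet, every $n$-state NFA that remembers the last symbol
has an equivalent DFA with at most
$2^{\frac{n}{2}+(C+o(1))\sqrt{n\ln n}}$ states.
\end{theorem}
\begin{proof}
Let $m$ and $N$ be as in Lemma~\ref{l:counts},
and let $h=\lfloor\frac{n}{2}+n^{2/3}\rfloor$.
If $m>h$, then $N\le 4(n+1)2^{\frac{n}{2}-n^{2/3}}g(n)$,
which is less than $2^{\frac{n}{2}}$ for large $n$.
If $m\le h$, then, as the minimum of two numbers is at most their geometric mean,
\begin{equation*}
	N \le 4(n+1)\sqrt{2^n g(h)}
	= 2^{\frac{n}{2}}\, e^{(\frac12+o(1))\sqrt{\frac{n}{2}\ln n}}
	= 2^{\frac{n}{2}+(C+o(1))\sqrt{n\ln n}}.
	\qedhere
\end{equation*}
\end{proof}

The bound carries over to regular expressions by Lemma~\ref{l:position},
with the one extra state absorbed in the $o(1)$ term.

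\begin{corollary}\label{c:upper}
Every regular expression of size $n$ has an equivalent DFA with at most
$2^{\frac{n}{2}+(C+o(1))\sqrt{n\ln n}}$ states.
\end{corollary}

\section{Lower bound}\label{s:lower}

The following theorem matches both upper bounds.
Since $\sqrt{n/\ln n}=o(\sqrt{n\ln n})$,
it implies the lower bound of Martynova and Okhotin~\cite[Thm.~2]{MO}.

\begin{theorem}\label{t:lower}
For each $n\ge2$, some language over $\{a,b\}$
has both a regular expression of size $n$
and an $(n-1)$-state NFA that remembers the last symbol,
and requires at least $2^{\frac{n}{2}+(C+o(1))\sqrt{n\ln n}}$ states in a DFA.
\end{theorem}

The witnesses come from the following family,
whose parameters are fixed at the end of the section.

\begin{definition}\label{d:witness}
For $d\ge2$ and pairwise coprime integers $\pi_1,\ldots,\pi_k\ge d2^d$, let
\begin{equation*}
	\alpha=(a\mid b)^*\,b\,(\beta_{\pi_1}\mid\ldots\mid\beta_{\pi_k}),
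	\qquad\text{where }
	\beta_\pi=\big((a\mid b)^{\pi-d}a^d\big)^*.
\end{equation*}
This expression has size $n'=3+\sum_{i=1}^k(2\pi_i-d)$.
\end{definition}

A \emph{tape} of length $\pi$ is a circular array of bits,
with cells numbered modulo $\pi$.
To \emph{stamp} it at $t$ is to overwrite the cells $t,t+1,\ldots,t+d-1$
with the block $10^{d-1}$.
For a string $w$, with positions numbered from $1$,
let $T_\pi(w)$ be the result of stamping the all-zero tape
at the position of each $b$ in $w$, in order.

\begin{lemma}\label{l:tapes}
A string $w$ is in $L(\alpha)$ if and only if,
for some $i$, the tape $T_{\pi_i}(w)$ has $1$ in the cell $|w|$.
\end{lemma}
\begin{proof}
Fix $\pi=\pi_i$, and take all congruences modulo $\pi$.
A string is in $L(\beta_\pi)$ exactly when its length is divisible by $\pi$
and it has no $b$ in positions congruent to $0,-1,\ldots,-(d-1)$.
Hence, $w$ matches $(a\mid b)^*b\beta_\pi$ exactly when
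it has $b$ in some position $s\equiv|w|$,
such that there is no $b$ in any position $t>s$
with $s$ congruent to one of $t,t+1,\ldots,t+d-1$.
This says that some stamp puts $1$ in the cell $|w|$
and no later stamp touches that cell.
Equivalently, the cell holds $1$ in the end.
\end{proof}

\begin{lemma}\label{l:states}
Every DFA for $L(\alpha)$ has at least
$\prod_{i=1}^k 2^{\pi_i-1}=2^{\frac{n'-3}{2}+\frac{k(d-2)}{2}}$ states.
\end{lemma}
\begin{proof}
Call a tape \emph{good} if some $d$ cyclically consecutive cells hold $10^{d-1}$.
A tape of length $\pi_i$ has room for $2^d$ disjoint segments of length $d$.
The proportion of tapes in which none of these segments holds $10^{d-1}$
is $(1-2^{-d})^{2^d}<\frac1e<\frac12$.
So there are at least $\prod_i 2^{\pi_i-1}$ tuples $(T_1,\ldots,T_k)$
of good tapes of lengths $\pi_1,\ldots,\pi_k$.
The next two claims show that each tuple needs a state of its own.

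\begin{claim}\label{c:reach}
For every such tuple, there is a string $w$ of length divisible by
$\pi_1\cdots\pi_k$, with $T_{\pi_i}(w)=T_i$ for all $i$.
\end{claim}

Cut the circle $T_i$ right after an occurrence of $10^{d-1}$,
and list the cells holding $1$ from left to right: $u_{i,1},u_{i,2},\ldots$
Stamping the all-zero tape at these cells, in this order, produces $T_i$:
indeed, no stamp crosses the cut,
and so zeroes are written only to the right of all ones written so far.
Repeating the last stamp changes nothing,
so the $k$ lists may be extended to a common length $r$.
By the Chinese remainder theorem, there are positions $0<t_1<\ldots<t_r$
with $t_j\equiv u_{i,j}\pmod{\pi_i}$ for all $i$ and $j$.
Let $w$ have $b$ in these positions and $a$ elsewhere,
and let its length be any multiple of $\pi_1\cdots\pi_k$ not less than $t_r$.

\begin{claim}
The strings $w$ and $w'$ given by Claim~\ref{c:reach}
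for two distinct tuples lead the DFA to distinct states.
\end{claim}

By symmetry, assume that a cell $v_j$ holds $1$ in $T_{\pi_j}(w)$
and $0$ in $T_{\pi_j}(w')$.
For each $i\ne j$, choose a cell $v_i$ holding $0$ in $T_{\pi_i}(w')$;
there is one, because this tape is good and $d\ge2$.
Take $\ell\ge0$ with $\ell\equiv v_i\pmod{\pi_i}$ for all $i$.
Appending $a^\ell$ changes no tapes,
and $|wa^\ell|\equiv|w'a^\ell|\equiv v_i\pmod{\pi_i}$.
By Lemma~\ref{l:tapes}, the string $wa^\ell$ is accepted and $w'a^\ell$ is rejected.
\end{proof}

Thus each tape adds $\frac{d-2}{2}$ to the exponent, on top of half the size.
To have many tapes, their lengths are taken to be primes,
except for one square that uses up the remaining size.
The prime number theorem states that the number of primes up to $x$
is $(1+o(1))\frac{x}{\ln x}$;
by partial summation, their sum is $(1+o(1))\frac{x^2}{2\ln x}$.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
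It is enough to find an expression of size $n'\le n-2$.
Indeed, it can be padded to size $n$ by adding alternatives $a\emptyset$,
while the NFA with $n'+1$ states from Lemma~\ref{l:position}
can be padded to $n-1$ states by adding isolated states.

Fix a constant $c$ with $0<c<\frac12$, and let $n$ be large.
Let $d$ be the greatest integer with $d2^d\le\sqrt n$,
so that $d\sim\frac12\log_2 n$.
Let $\pi_1,\ldots,\pi_{k-1}$ be all primes $p$ with $\sqrt n<p\le\sqrt{cn\ln n}$.
By the two estimates above,
\begin{equation*}
	k\sim2\sqrt{\frac{cn}{\ln n}}
	\qquad\text{and}\qquad
	\sum_{i=1}^{k-1}\pi_i\sim cn.
\end{equation*}
Finally, let $\pi_k=z^2$, where $z$ is the greatest integer for which $n'\le n-2$.
Since $kd=o(n)$, this gives $2z^2\sim(1-2c)n$, and hence $\sqrt n<z^2<n$.
In particular, $z$ is smaller than each of the chosen primes,
so $z^2$ is coprime to them,
and all conditions of Definition~\ref{d:witness} hold.
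Increasing $z$ by one would increase $n'$ by $4z+2$,
and therefore $n'=n-O(\sqrt n)$.

The exponent in Lemma~\ref{l:states} is then
\begin{equation*}
	\frac{n'-3}{2}+\frac{k(d-2)}{2}
	=
	\frac n2+\Big(\frac{\sqrt c\,\log_2e}{2}+o(1)\Big)\sqrt{n\ln n}.
\end{equation*}
This holds for every $c<\frac12$, and $\frac{\sqrt c\,\log_2e}{2}\to C$ as $c\to\frac12$.
Hence, among the expressions over $\{a,b\}$ of size at most $n-2$,
one with the largest minimal DFA satisfies the stated bound.
\end{proof}

\section{Conclusion}

For regular expressions of alphabetic width $n$,
as well as for $n$-state NFA that remember the last symbol,
the worst-case number of states in an equivalent DFA is
$2^{\frac{n}{2}+(\frac{\log_2 e}{2\sqrt{2}}+o(1))\sqrt{n\ln n}}$,
over every alphabet with at least two symbols.
In terms of Landau's function, this is
$2^{\frac n2}\,g(\lfloor\frac n2\rfloor)^{\frac12+o(1)}$.
The third term in the exponent is not determined here,
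and it would be interesting to know whether it is the same for the two models.

\begin{thebibliography}{99}

\bibitem{BC} I. Baburin, R. Cotterell,
``A close analysis of the subset construction'',
arXiv:2407.09891 (2024).

\bibitem{BHP} R. C. Baker, G. Harman, J. Pintz,
``The difference between consecutive primes, II'',
\emph{Proc. London Math. Soc.}, 83 (2001), 532--562.

\bibitem{Champarnaud} J.-M. Champarnaud,
``Subset construction complexity for homogeneous automata,
position automata and ZPC-structures'',
\emph{Theoret. Comput. Sci.}, 267 (2001), 17--34.

\bibitem{Chrobak} M. Chrobak,
``Finite automata and unary languages'',
\emph{Theoret. Comput. Sci.}, 47 (1986), 149--158.

\bibitem{Ellul} K. Ellul, B. Krawetz, J. Shallit, M. Wang,
``Regular expressions: new results and open problems'',
\emph{J. Autom. Lang. Comb.}, 10 (2005), 407--437.

\bibitem{Glushkov} V. M. Glushkov,
``The abstract theory of automata'',
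\emph{Russian Math. Surveys}, 16:5 (1961), 1--53.

\bibitem{Landau} E. Landau,
``\"Uber die Maximalordnung der Permutationen gegebenen Grades'',
\emph{Archiv der Mathematik und Physik}, Ser.~3, 5 (1903), 92--103.

\bibitem{Leung} H. Leung,
``Separating exponentially ambiguous finite automata
from polynomially ambiguous finite automata'',
\emph{SIAM J. Comput.}, 27 (1998), 1073--1082.

\bibitem{Markowsky} G. Markowsky,
``Bounds on the index and period of a binary relation on a finite set'',
\emph{Semigroup Forum}, 13 (1976), 253--259.

\bibitem{MO} O. Martynova, A. Okhotin,
``From regular expressions to deterministic finite automata:
$2^{\frac{n}{2}+\sqrt{n}(\log n)^{\Theta(1)}}$ states are necessary and sufficient'',
arXiv:2504.20555 (2025).

\bibitem{MY} R. McNaughton, H. Yamada,
``Regular expressions and state graphs for automata'',
\emph{IRE Trans. Electronic Computers}, 9 (1960), 39--47.

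\bibitem{MF} A. R. Meyer, M. J. Fischer,
``Economy of description by automata, grammars, and formal systems'',
\emph{12th Annual Symposium on Switching and Automata Theory} (1971), 188--191.

\bibitem{OF} G. Ott, N. H. Feinstein,
``Design of sequential machines from their regular expressions'',
\emph{J. ACM}, 8 (1961), 585--600.

\end{thebibliography}

\end{document}
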